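\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A Short Proof of Finite Rigidity]
{A Short Proof of Finite Rigidity for Curve Complexes of Non-Orientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ilb{\i}ra and Korkmaz showed that the curve complex of a non-orientable surface of genus $g$ with $n$ holes contains a finite rigid set when $g+n\neq 4$. We give a short proof of their theorem. An observation about homology modulo $2$ allows us to cut along all $g$ crosscaps at once, with no induction on the genus and no adjacency graphs.
\end{abstract}

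\maketitle

\section{Introduction}

Harvey's curve complex~\cite{Ha} records which simple closed curves on a surface can be made disjoint. Outside a short list of surfaces, each of its automorphisms comes from a homeomorphism. This is due to Ivanov~\cite{Iv}, Korkmaz~\cite{Ko} and Luo~\cite{Lu} for orientable surfaces, and to Atalan-Korkmaz~\cite{AK} for non-orientable ones.

A subcomplex is \textit{rigid} if all locally injective simplicial maps from it to the curve complex come from homeomorphisms. For orientable surfaces, again with a few exceptions, Shackleton~\cite{Sh} proved that the whole complex is rigid, and Aramayona-Leininger~\cite{AL} found finite rigid subcomplexes. Our aim is a simpler proof of the non-orientable counterpart, which is due to Ilb{\i}ra-Korkmaz~\cite{IK}.

\begin{mainthm}
Let $N$ be a compact connected non-orientable surface of genus $g\geq1$ with $n$ holes, where $g+n\neq4$. Then $\CC(N)$ has a finite subcomplex $\X_{g,n}$ such that every locally injective simplicial map $\X_{g,n}\to\CC(N)$ is induced by a homeomorphism of $N$. Any two such homeomorphisms differ by a mapping class of order at most two.
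\end{mainthm}

A more precise statement is Theorem~\ref{thm:main}. The subcomplex is that of~\cite{IK}, apart from a correction for $(g,n)=(1,2)$ explained in Remark~\ref{rem:small}.

The proof in~\cite{IK} removes one crosscap at a time. Most of its work goes into showing that topological types of curves are preserved. This is done with adjacency graphs of pants decompositions, separately for genus one, for closed surfaces and for the remaining surfaces. We replace that analysis by two short arguments. First, exchanging one curve in a pants decomposition of largest size does not change its homology class modulo $2$. This shows in a few lines that crosscaps are sent to crosscaps. Second, once all crosscaps are cut open, a single arc shows that each of them sits at the correct hole of the resulting sphere. Both arguments are the same for all $g+n\geq5$.

The plan of cutting down to a sphere and gluing back is taken from~\cite{IK}, as is the final step that recovers the remaining one-sided curves. As there, the sphere is handled by a theorem of Aramayona-Leininger. We include a proof of that theorem too, so that no rigidity result is assumed.

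Irmak~\cite{Ir} used the theorem of Ilb{\i}ra-Korkmaz as the first step in exhausting $\CC(N)$ by finite rigid sets, and Hern\'andez Hern\'andez-Hidber~\cite{HH} built on her sets to study rigid expansions. Szepietowski~\cite{Sz} found finite rigid sets for the projective plane with three holes, one of the surfaces with $g+n=4$. We do not consider those surfaces.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes conventions and contains the homological observation. The subcomplex is defined in Section~\ref{sec:complex}. The two arguments described above occupy Section~\ref{sec:crosscaps}, and the Main Theorem is deduced in Section~\ref{sec:main}. Section~\ref{sec:sphere} proves the theorem on spheres.

\section{Preliminaries}\label{sec:prelim}

Throughout, $N=N_{g,n}$ and $m=g+n$. A \textit{hole} is a boundary component, and isotopies need not fix holes pointwise. In Sections~\ref{sec:prelim} and~\ref{sec:complex} we also allow $g=0$, in which case $N$ is a sphere with $n$ holes.

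\subsection{The curve complex}
A simple closed curve is \textit{nontrivial} if it bounds neither a disc nor a M\"obius band and is not isotopic to a hole. The vertices of $\CC(N)$ are the isotopy classes of nontrivial curves, and the simplices are the sets of vertices with pairwise disjoint representatives. A simplicial map is \textit{locally injective} if it is injective on the star of each vertex. Such a map is injective on each simplex.

For $m\geq3$ we give $N$ a hyperbolic metric with geodesic boundary and represent vertices by geodesics. If $N_\sigma$ denotes $N$ cut along a simplex $\sigma$, then the link of $\sigma$ is identified with the curve complex of $N_\sigma$. Maximal simplices are pants decompositions. We use two further standard facts.

\begin{enumerate}
\item[(F1)] The complexes $\CC(N_{1,0})$ and $\CC(N_{1,1})$ have one vertex each, and $\CC(N_{1,2})$ consists of two vertices and no edge. The only edge of $\CC(N_{2,0})$ joins two one-sided curves. See~\cite{Sc}.

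\item[(F2)] Cutting $N$ along $g$ disjoint one-sided curves gives a sphere with $m$ holes. A homeomorphism between two such spheres that matches up the $g$ new holes descends, after an isotopy, to a homeomorphism of $N$, and isotopic homeomorphisms descend to isotopic ones. This holds because a homeomorphism of the boundary of a M\"obius band extends over the band, uniquely up to isotopy relative to the boundary~\cite[Theorem~3.4]{Ep}.
\end{enumerate}

\subsection{Top simplices and homology}
Assume that $m\geq3$. Let $\widehat N$ be $N$ with its holes capped by discs, and write $[a]$ for the class of a curve $a$ in $H=H_1(\widehat N;\Z/2)$. The space $H$ has dimension $g$ and a nondegenerate intersection form, and $[a]\cdot[a]=1$ exactly when $a$ is one-sided. Disjoint one-sided curves therefore have orthonormal, hence linearly independent, classes.

We call a simplex \textit{top} if it has $2g+n-3$ vertices. The following count is known; see~\cite[Proposition~2.3]{AK}.

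\begin{lemma}\label{lem:count}
A simplex of $\CC(N)$ has at most $2g+n-3$ vertices. A top simplex contains exactly $g$ one-sided curves.
\end{lemma}

\begin{proof}
Consider a pants decomposition with $s$ one-sided and $t$ two-sided curves. It has $-\chi(N)=m-2$ pairs of pants, so $s+2t+n=3(m-2)$. Thus $2(s+t)=s+3g+2n-6$. Since $s\leq\dim H=g$, we get $s+t\leq 2g+n-3$, with equality only when $s=g$.
\end{proof}

Two distinct vertices $a,b$ of a subcomplex $L\subset\CC(N)$ are \textit{exchangeable in $L$} if there is a set $Q$ of $2g+n-4$ vertices such that $Q\cup\{a\}$ and $Q\cup\{b\}$ are top simplices of $L$. For orientable surfaces, this is the detectable intersection of~\cite{AL}.

\begin{lemma}\label{lem:exchange}
Suppose that $2g+n\geq5$, that $a$ and $b$ are exchangeable in $L$, and that $\phi:L\to\CC(N)$ is locally injective and simplicial. Then $\phi(a)$ and $\phi(b)$ are distinct, they intersect, and $[\phi(a)]=[\phi(b)]$.
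\end{lemma}

\begin{proof}
The set $Q$ is nonempty, and $a,b$ lie in the star of any of its vertices. Hence $\phi(a)\neq\phi(b)$. Each of these two curves completes $\phi(Q)$ to a top simplex, so they intersect by Lemma~\ref{lem:count}.

Both classes $[\phi(a)]$ and $[\phi(b)]$ lie in the orthogonal complement $W\subset H$ of the one-sided curves of $\phi(Q)$. By Lemma~\ref{lem:count}, there are $g$ or $g-1$ of these curves. If there are $g$, then $W=0$. If there are $g-1$, then $\phi(a)$ and $\phi(b)$ are one-sided and $W\cong\Z/2$, so both classes are the nonzero element of $W$.
\end{proof}

\subsection{The model of the surface}
We use the model of~\cite{IK}, with indices read modulo $m$. Divide the boundary of a round disc $R$ into consecutive arcs $s_1,e_1,\dots,s_m,e_m$. The double of $R$ along the arcs $e_j$ is a sphere $S$ with holes $z_1,\dots,z_m$, where $z_i$ is the double of $s_i$. Thus $e_j$ runs from $z_j$ to $z_{j+1}$. We obtain $N$ from $S$ by identifying antipodal points on each of $z_1,\dots,z_g$. The reflection $\rho$ that swaps the two copies of $R$ descends to $N$.

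\section{The Finite Subcomplex $\X_{g,n}$}\label{sec:complex}

Let $v_j$ be the midpoint of $e_j$, and let $\Delta\subset R$ be the convex polygon with vertices $v_1,\dots,v_m$. Consider the following curves on $N$, all preserved by $\rho$.
\begin{itemize}
\item For $1\leq i\leq g$, the one-sided curve $\alpha_i$ is the image of $z_i$.
\item For each diagonal $v_pv_q$ of $\Delta$, the curve $\beta_p^q=\beta_q^p$ is its double. In $S$ it separates $z_{p+1},\dots,z_q$ from the other holes.
\item For $1\leq i\leq g$ and $j\neq i-1,i$, the one-sided curve $\alpha_i^j$ is the image of the double of the segment from the midpoint of $s_i$ to $v_j$.
\end{itemize}
Let $A$ be the simplex $\{\alpha_1,\dots,\alpha_g\}$, and let $B$ be the subcomplex spanned by the $\beta_p^q$. We regard $B$ as lying in $\CC(S)$ as well, and identify its vertices with diagonals. For $m\geq5$, let $\X_{g,n}$ be the full subcomplex of $\CC(N)$ spanned by all three families. For $m\leq3$, let $\X_{g,n}=A$.

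A diagonal and another of our segments that do not cross in the interior of $R$ give disjoint curves, since a common endpoint $v_j$ can be pulled apart along $e_j$. A triangulation $T$ of $\Delta$ has $m-3$ diagonals, so $A\cup T$ is a top simplex.

\begin{lemma}\label{lem:pairs}
Let $m\geq5$.
\begin{enumerate}
\item[(i)] Two crossing diagonals are exchangeable in $\X_{g,n}$.
\item[(ii)] The curves $\alpha_i$ and $\alpha_i^j$ are exchangeable in $\X_{g,n}$ by means of a simplex $Q$ with vertices in $A\cup B$. They are the only vertices in the link of $Q$ in $\CC(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Triangulate the part of $\Delta$ outside the quadrilateral spanned by the two diagonals. Either diagonal completes this to a triangulation of $\Delta$.

(ii) Take a triangulation $T$ containing the triangle $v_{i-1}v_iv_j$, and put $Q=(A\cup T)\setminus\{\alpha_i\}$. The segment defining $\alpha_i^j$ crosses no diagonal of $T$. Hence $\alpha_i$ and $\alpha_i^j$ lie in the one component of $N_Q$ that is not a pair of pants, which is a copy of $N_{1,2}$. In the mod $2$ homology of this component they differ by the class of a hole, so they are distinct. By (F1) it contains no other nontrivial curve.
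\end{proof}

The case $g=0$ is the following result of~\cite[Section~3]{AL}. It is proved again in Section~\ref{sec:sphere}.

\begin{theorem}[Aramayona-Leininger]\label{thm:sphere}
Let $m\geq5$ and let $S'$ be a sphere with $m$ holes. Every locally injective simplicial map $\psi:B\to\CC(S')$ is induced by a homeomorphism $f:S\to S'$. A homeomorphism of $S$ fixing every vertex of $B$ is isotopic to the identity or to $\rho$.
\end{theorem}

\section{Images of the Crosscaps}\label{sec:crosscaps}

In this section $g\geq1$, $m\geq5$, and $\phi:\X_{g,n}\to\CC(N)$ is a locally injective simplicial map.

\begin{lemma}\label{lem:onesided}
The curves $\phi(\alpha_1),\dots,\phi(\alpha_g)$ are one-sided.
\end{lemma}

\begin{proof}
Every diagonal of the triangulation $T=\{\beta_1^3,\dots,\beta_1^{m-1}\}$ crosses $\beta_2^m$. By Lemmas~\ref{lem:exchange} and~\ref{lem:pairs}, all curves of $\phi(T)$ have the same class $x=[\phi(\beta_2^m)]$. There are $m-3\geq2$ of these curves and they are disjoint, so $x\cdot x=0$. Hence they are all two-sided. The $g$ one-sided curves of the top simplex $\phi(A\cup T)$ must then be those of $\phi(A)$.
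\end{proof}

It follows that $S'=N_{\phi(A)}$ is a sphere with $m$ holes. Let $z_i'$ be its hole coming from $\phi(\alpha_i)$. Since $\phi$ maps $B$ into the link of $\phi(A)$, Theorem~\ref{thm:sphere} gives a homeomorphism $f:S\to S'$ that agrees with $\phi$ on $B$.

\begin{lemma}\label{lem:holes}
For $1\leq i\leq g$ we have $f(z_i)=z_i'$.
\end{lemma}

\begin{proof}
Suppose that $z_i'=f(z_k)$ with $k\neq i$. Choose $l\in\{i-1,i\}\setminus\{k-1,k\}$. Put $\alpha=\alpha_i^{i+1}$ if $l=i$, and $\alpha=\alpha_i^{i-2}$ if $l=i-1$. The segment defining $\alpha$ cuts off the single vertex $v_l$, so it crosses only diagonals ending at $v_l$. Since $m\geq5$, there are $p,q\neq l$ such that $k-1,k,p,q$ are distinct and in this cyclic order. Then $\alpha$ is disjoint from $\beta_k^q$ and $\beta_p^{k-1}$.

By Lemmas~\ref{lem:exchange} and~\ref{lem:pairs}, the geodesic $\phi(\alpha)$ crosses $\phi(\alpha_i)$, and it misses the other curves of $\phi(A)$. It therefore contains an arc $\tau$ of $S'$ with both ends on $z_i'$. Geodesics bound no bigons, so each of the two sides of $\tau$ contains a hole other than $z_i'$.

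Now consider the sides of $\phi(\beta_k^q)$ and $\phi(\beta_p^{k-1})$ in $S'$ that do not contain $z_i'$. Both are disjoint from $\tau$. The first contains $f(z_{k+1}),\dots,f(z_q)$, and the second contains $f(z_{p+1}),\dots,f(z_{k-1})$. They share the hole $f(z_q)$, so their union is connected, and it contains every hole except $z_i'$. All these holes thus lie on one side of $\tau$, a contradiction.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $g\geq1$ and $g+n\neq4$. Every locally injective simplicial map $\phi:\X_{g,n}\to\CC(N)$ is induced by a homeomorphism $F$ of $N$. If $(g,n)\neq(1,2)$, the mapping class of $F$ is unique up to composition with $\rho$. If $(g,n)=(1,2)$, it is unique up to a subgroup isomorphic to $\Z/2\times\Z/2$.
\end{theorem}

\begin{proof}
Suppose that $m\geq5$. By Lemma~\ref{lem:holes} and (F2), the homeomorphism $f$ descends to a homeomorphism $F$ of $N$ that agrees with $\phi$ on $A\cup B$. Given $\alpha_i^j$, take $Q$ as in Lemma~\ref{lem:pairs}(ii). The map $F^{-1}\phi$ fixes $\alpha_i$ and the vertices of $Q$. Being locally injective, it sends $\alpha_i^j$ to a vertex of the link of $Q$ other than $\alpha_i$, that is, to $\alpha_i^j$. So $F$ induces $\phi$.

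Suppose that $m\leq3$, so that $\X_{g,n}=A$. The simplex $\phi(A)$ consists of $g$ one-sided curves. For $m\leq2$ this follows from (F1), and for $m=3$ from Lemma~\ref{lem:count}, since $A$ is then a top simplex. Take any homeomorphism $S\to N_{\phi(A)}$ that sends $z_i$ to the hole coming from $\phi(\alpha_i)$ for each $i\leq g$, and apply (F2).

For uniqueness, let $G$ be a homeomorphism fixing every vertex of $\X_{g,n}$. After an isotopy, $G$ preserves each $\alpha_i$. It then induces a homeomorphism $h$ of $S$ that preserves each of $z_1,\dots,z_g$, and by (F2) it suffices to identify $h$. If $m\geq5$, then $h$ fixes every vertex of $B$, so it is isotopic to the identity or to $\rho$ by Theorem~\ref{thm:sphere}. If $m\leq3$, the isotopy class of $h$ is determined by its effect on the orientation and on the set of holes. For $n\leq1$ every hole is preserved, and we reach the same conclusion. For $(g,n)=(1,2)$ the holes $z_2$ and $z_3$ may also be swapped, which gives $\Z/2\times\Z/2$.
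\end{proof}

\begin{remark}\label{rem:small}
For $(g,n)=(1,2)$, the arXiv version of~\cite{IK} takes both vertices of $\CC(N)$. As Irmak~\cite{Ir} points out, a constant map is locally injective on that set, so one vertex must be dropped. The group $\Z/2\times\Z/2$ above acts trivially on $\CC(N_{1,2})$, so no choice of subcomplex gives stronger uniqueness. For $(g,n)=(2,1)$ and $(3,0)$ one may add the curves $\alpha_i^{i+1}$ to $A$. The first paragraph of the proof applies to them with $Q=A\setminus\{\alpha_i\}$.
\end{remark}

\section{The Sphere with Holes}\label{sec:sphere}

This section is not needed by a reader who is willing to quote Theorem~\ref{thm:sphere}. The argument is a variant of the one in~\cite{AL}, with curves around two holes replaced by arcs as in~\cite{Ko}.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Collapse the holes of $S$ and $S'$ to marked points. Put a complete hyperbolic metric of finite area on the complement of the marked points in $S'$. We represent curves, and arcs between marked points, by geodesics, so that they are in minimal position. Arcs include their endpoints. By Lemmas~\ref{lem:exchange} and~\ref{lem:pairs} with $g=0$, the map $\psi$ sends crossing diagonals to distinct intersecting curves. Let $c_k=\beta_{k-1}^{k+1}$, the boundary of a neighborhood of $e_k$.

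\smallskip
\textit{Step 1: each $\psi(c_k)$ surrounds an arc.}
The vertices of $B$ joined to $c_k$ are the diagonals of the $(m-1)$-gon obtained by deleting $v_k$. Any two of them are linked by a chain of crossings: each diagonal crosses one that cuts off a triangle, and consecutive diagonals of the latter kind cross. So their images all lie on one side of $\psi(c_k)$. Some of these images complete $\psi(c_k)$ to a pants decomposition. The other side is therefore a disc with two marked points. Let $a_k$ be the arc joining them in this disc.

The arcs $a_1,\dots,a_m$ are distinct. Two of them are disjoint exactly when the corresponding curves are, so $a_k$ meets $a_{k-1}$ and $a_{k+1}$ and no other arc.

\smallskip
\textit{Step 2: the arcs form a cycle.}
No marked point lies on three arcs. There are $2m$ ends of arcs and $m$ marked points, so every marked point lies on exactly two arcs, and these are consecutive.

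The set $K=a_4\cup\dots\cup a_{m-1}$ is nonempty, connected and disjoint from $a_1\cup a_2$. The component $D$ of $S'\setminus K$ containing $a_1\cup a_2$ is thus an open disc. A marked point of $D$ lies on two consecutive arcs among $a_m,a_1,a_2,a_3$, and so it is an endpoint of $a_1$ or $a_2$. In a disc with only two marked points, the arc joining them is unique up to isotopy. Hence $a_1$ and $a_2$ cannot share both endpoints.

The same holds for each of the $m$ consecutive pairs, so each pair shares exactly one endpoint. Label the marked points so that $a_k$ joins $x_k$ to $x_{k+1}$. The marked points of $D$ are $x_1,x_2,x_3$.

\smallskip
\textit{Step 3: the cycle is embedded.}
Follow $a_m$ from $x_1$, and $a_3$ from $x_3$, until they first reach $K$. This gives arcs $t_1$ and $t_3$, which are disjoint because $m\geq5$. Removing either or both of them from $D$ leaves an open disc. Through $D\setminus(t_1\cup t_3)$, join $x_2$ to $x_1$ and to $x_3$ by arcs $a_1'$ and $a_2'$ that meet only at $x_2$.

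Both $a_1$ and $a_1'$ lie in the disc $D\setminus t_3$, which has only two marked points, so they are isotopic. Likewise $a_2$ and $a_2'$ are isotopic in $D\setminus t_1$. By minimal position, $a_1\cap a_2=\{x_2\}$. The same is true of every consecutive pair, so $a_1\cup\dots\cup a_m$ is a simple closed curve. By the Schoenflies theorem there is a homeomorphism $f:S\to S'$ with $f(z_k)=x_k$ and $f(e_k)=a_k$ for all $k$.

\smallskip
\textit{Step 4: $f$ induces $\psi$.}
For $k\neq p,q$, the curve $\psi(\beta_p^q)$ is equal to or disjoint from $\psi(c_k)$, so it misses $a_k$. The complement of these $m-2$ arcs is an annulus without marked points whose core is $f(\beta_p^q)$. Hence $\psi(\beta_p^q)=f(\beta_p^q)$.

\smallskip
Finally, a homeomorphism of $S$ fixing every $c_k$ fixes the isotopy class of every $e_k$, and hence every marked point. It can be isotoped to be the identity on $e_1\cup\dots\cup e_m$ (see~\cite[Section~2.3]{FM}). It then preserves or swaps the two complementary discs, and by the Alexander trick it is isotopic to the identity or to $\rho$.
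\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} J. Aramayona and C. J. Leininger, \textit{Finite rigid sets in curve complexes}, J. Topol. Anal. 5 (2013), 183--203.

\bibitem{AK} F. Atalan and M. Korkmaz, \textit{Automorphisms of curve complexes on nonorientable surfaces}, Groups Geom. Dyn. 8 (2014), 39--68.

\bibitem{Ep} D. B. A. Epstein, \textit{Curves on $2$-manifolds and isotopies}, Acta Math. 115 (1966), 83--107.

\bibitem{FM} B. Farb and D. Margalit, \textit{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Ha} W. J. Harvey, \textit{Boundary structure of the modular group}, in: Riemann surfaces and related topics, Ann. of Math. Stud. 97, Princeton University Press, 1981, 245--251.

\bibitem{HH} J. Hern\'andez Hern\'andez and C. E. Hidber, \textit{Exhaustion of $\CC(N)$ via rigid expansions}, arXiv:2603.14736.

\bibitem{IK} S. Ilb{\i}ra and M. Korkmaz, \textit{Finite rigid sets in curve complexes of non-orientable surfaces}, arXiv:1810.07964.

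\bibitem{Ir} E. Irmak, \textit{Exhausting curve complexes by finite rigid sets on nonorientable surfaces}, arXiv:1906.09913.

\bibitem{Iv} N. V. Ivanov, \textit{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices (1997), no. 14, 651--666.

\bibitem{Ko} M. Korkmaz, \textit{Automorphisms of complexes of curves on punctured spheres and on punctured tori}, Topology Appl. 95 (1999), 85--111.

\bibitem{Lu} F. Luo, \textit{Automorphisms of the complex of curves}, Topology 39 (2000), 283--298.

\bibitem{Sc} M. Scharlemann, \textit{The complex of curves on non-orientable surfaces}, J. London Math. Soc. (2) 25 (1982), 171--184.

\bibitem{Sh} K. J. Shackleton, \textit{Combinatorial rigidity in curve complexes and mapping class groups}, Pacific J. Math. 230 (2007), 217--232.

\bibitem{Sz} B. Szepietowski, \textit{A note on the curve complex of the $3$-holed projective plane}, arXiv:1907.09042.

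\end{thebibliography}

\end{document}
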